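# Sharp threshold for the homoclinic transition to chaos in the weakly forced Ueda oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of chaos in the Ueda oscillator under weak periodic forcing. For reduced forcing amplitude $B\to0$, the critical damping is $\exp[-(c_3+o(1))/\sqrt B]$, where $c_3=1.76\ldots$ is given in closed form. Above this value every recurrent solution is periodic. Below it stable and unstable manifolds cross and there is a horseshoe. The first crossing occurs in the 1:3 subharmonic resonance, not in the main one. The proof uses no computer assistance.

*Keywords:* Ueda oscillator, homoclinic bifurcation, exponentially small splitting, chaos

## 1. Introduction

The Melnikov method predicts chaos by balancing forcing against damping along an unperturbed homoclinic orbit [1]. A single potential well has no such orbit, and its saddles are created by the forcing itself. Chakraborty [2] conjectured that their manifolds provide a route to chaos in hard oscillators. Litak, Syta and Borowiec [3] applied this idea to the Ueda oscillator [4]

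$$\ddot x+\alpha\dot x+\gamma x^3=\mu\sin\Omega t. \tag{1}$$

They expanded around the main resonance and froze one amplitude at a value $A_0$. This formal calculation gave the critical condition $\alpha\Omega=\pi e^{-\pi}\sqrt\gamma\,(12\Omega^2+9A_0^2)$. The damping it allows does not tend to zero with $\mu$.

Later rigorous work established nonintegrability near the resonant orbits [5,6], which gives neither a homoclinic orbit nor a threshold. The obstacle is that the separatrices of a resonance split by an exponentially small amount. The destruction of such tangles by weak dissipation was studied for maps by Simó and Vieiro [7]. A lower bound on the splitting requires a Stokes constant to be nonzero, as was proved for some explicit maps [8–10]; see [11] for recent results. We know of no such result for Eq. (1).

In this paper we find the true threshold for weak forcing. Rescaling and shifting time turns Eq. (1) into

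$$\ddot x+k\dot x+x^3=-B\cos t,\qquad k=\alpha/\Omega,\quad B=\mu\sqrt\gamma/\Omega^3. \tag{2}$$

Let $P$ be its period map and $\varpi=2\int_0^1(1-y^4)^{-1/2}dy=2.622\ldots$. For odd $m$ put

$$c_m=\frac{2\varpi^2}{\pi}\left(\frac{\cosh(m\pi/2)}{\sqrt2\,m^5}\right)^{1/2}. \tag{3}$$

Then $c_1\approx5.83$, $c_3\approx1.76$, $c_5\approx2.36$, and $c_m$ increases for $m\ge3$.

**Theorem.** *For every $\eta>0$ there is $B_0>0$ such that the following holds for $0<B<B_0$.*

*(i) If $k\ge\exp[-(c_3-\eta)/\sqrt B]$, every recurrent point of $P$ in the plane is periodic. In particular, $P$ has zero topological entropy on its global attractor.*

*(ii) If $0\le k\le\exp[-(c_3+\eta)/\sqrt B]$, the stable and unstable manifolds of a saddle solution of period $6\pi$ cross, and $P$ has a horseshoe.*

It follows that the infimum $\mu_c$ of the amplitudes giving positive entropy satisfies

$$\mu_c=\big(c_3^2+o(1)\big)\frac{\Omega^3}{\sqrt\gamma\,\ln^2(\Omega/\alpha)}\quad\text{as }\alpha/\Omega\to0,\qquad c_3^2\approx3.10. \tag{4}$$

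Section 2 introduces a return map and Section 3 proves the theorem. The nonvanishing of the splitting is reduced there to a calculation given in Appendix A.

## 2. Return map around the resonances

The free oscillation of energy $E$ has half-period $\Delta=\varpi E^{-1/4}$. If it has a maximum at $t=\psi$, the Fourier series of $\mathrm{cn}$ gives

$$x_0(t)=\frac{2\sqrt2\,\pi}{\Delta}\sum_{n=1,3,\ldots}\frac{\cos\big(n\pi(t-\psi)/\Delta\big)}{\cosh(n\pi/2)}. \tag{5}$$

We describe a maximum of a solution of Eq. (2) by its time $\psi$ mod $2\pi$ and by $\Delta$, where $x^4/4=\varpi^4/\Delta^4$. We follow the solution to its next minimum and apply the symmetry $(x,t)\mapsto(-x,t+\pi)$. This defines a map $F$. Rescaling the half-period to one shows that $F$ is holomorphic and

$$F(\psi,\Delta)=(\psi+\Delta+\pi,\ \Delta)+O(B|\Delta|^4+k|\Delta|^2), \tag{6}$$

provided that $B|\Delta|^3+k|\Delta|$ is small and $\operatorname{Im}\psi$, $\operatorname{Im}\Delta$ are bounded.

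The flow has divergence $-k$, which has two consequences for $F$.

* **(D1)** It multiplies the area form $\omega=(x^3+B\cos\psi)\,dx\wedge d\psi$ by $e^{-kT}$, where $T$ is the return time.
* **(D2)** It does not increase the area on the low-energy side of a closed curve going round the annulus. For $k=0$ this area is preserved.

The map $P$ has the same properties for the usual area.

Consider a resonance $\Delta_r+\pi=2\pi p/q$, in lowest terms. The work done by the forcing along Eq. (5) in time $q\Delta_r$ is $q\Delta_r$ times the mean of $-B\dot x_0\cos t$. It vanishes unless $\Delta_r=m\pi$ with $m$ odd. In that case $q=1$ and the work is $-\sqrt2\pi B\sin\psi/\cosh(m\pi/2)$. Since $d\Delta/dE=-\Delta^5/4\varpi^4$, the first-order change of $\Delta$ is $\epsilon_m^2\sin\psi$, where

$$\epsilon_m^2=\frac{\sqrt2\,\pi^6m^5B}{4\varpi^4\cosh(m\pi/2)},\qquad \frac{\pi^2}{\epsilon_m}=\frac{c_m}{\sqrt B}. \tag{7}$$

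We write $\Phi_X^t$ for the flow of a vector field $X$ and use the following result.

**Neishtadt's theorem** [12–14]. *Let a real-analytic map $G$ be $\nu$-close to the identity on a fixed complex neighbourhood of a compact set, with $\nu$ small. On a smaller fixed neighbourhood there is a real-analytic field $X=G-\mathrm{id}+O(\nu^2)$ with $|G-\Phi_X^1|\le C\nu e^{-c/\nu}$. If $G$ is exact symplectic, $X$ can be taken Hamiltonian.*

Here and below $c,C$ denote positive constants independent of $B$ and $k$.

## 3. Homoclinic transition beyond the Melnikov approach

### 3.1. The regular side

Suppose that (i) is false. Then there is a sequence $B\to0$, with $k$ as in (i), each member of which has a recurrent non-periodic solution. We call this solution *marked*, and we pass to subsequences freely.

**Large damping.** Let $x_p$ be the zero-mean periodic solution of $\ddot x_p+k\dot x_p=-B\cos t$, so that $|x_p|\le B$. Put $v=x-x_p$ and

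$$\mathcal V=\tfrac12(\dot v+\tfrac k2v)^2+\tfrac{k^2}8v^2+\tfrac14v^4 .$$

Then $\dot{\mathcal V}=-\frac k2(\dot v^2+v^4)-(\dot v+\frac k2v)(x^3-v^3)$ and $|x^3-v^3|\le7B\max(|v|,B)^2$. If $k\ge C_1B$ with $C_1$ large, this gives $\dot{\mathcal V}\le-\frac k4(\dot v^2+v^4)+CkB^4$. Hence eventually $|x|\le CB$, with $C$ independent of $C_1$.

The difference $d$ of two such solutions obeys $\ddot d+k\dot d+ad=0$, where $a=x_1^2+x_1x_2+x_2^2<k^2$. With $e=d+2\dot d/k$,

$$\frac{d}{dt}(d^2+e^2)=-(k-a/k)(e-d)^2-(a/k)(e+d)^2 .$$

So $P$ strictly decreases distances on its attractor, which is therefore one point. From now on $k\le C_1B$.

**Slow charts.** A *slow chart* consists of an iterate $G$ of $P$ or $F$ and of real-analytic coordinates, depending on $B$, in which

$$G=\mathrm{id}+\nu\,(X_0+o(1)),\qquad\nu\to0, \tag{8}$$

on a fixed complex neighbourhood of a fixed disc or annulus $\mathcal K$. We also require the following:

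* the suitably normalised area form converges to an area form;
* $X_0$ is Hamiltonian and $\partial\mathcal K$ consists of its closed orbits;
* the Jacobian of $G$ with respect to $\omega$ is at most $1-ck\nu$;
* a point of the marked solution converges to an interior point $z_\infty$ of $\mathcal K$.

The first lemma is a Bendixson criterion for maps. It uses rotated vector fields, as in Duff [15].

**Lemma 1.** *In a slow chart, let $X=\nu(X_0+o(1))$ be real-analytic. Suppose that $|G-\Phi_X^1|\le\delta$ on a fixed complex neighbourhood of $\mathcal K$, where $0<\delta=o(k\nu)$. Then the marked solution is eventually periodic along the sequence, a contradiction.*

*Proof.* We have $\Phi_X^1-\mathrm{id}=MX$ with $M=\int_0^1D\Phi_X^t\,dt$. Replace $X$ by $M^{-1}(G-\mathrm{id})$, which changes $X$ and $M$ by $O(\delta)$. Then $G-\Phi_X^1$ is still $O(\delta)$ in $C^1$, the zeros of $X$ are the fixed points of $G$, and $|G-\Phi_X^1|\le C\delta|X|$ pointwise.

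Join each non-fixed point $z$ to $G(z)$ by the arc $\Phi_X^t(z)+t\,(G(z)-\Phi_X^1(z))$, $0\le t\le1$. The arcs of an orbit form a *path*, whose tangent makes an angle $O(\delta)$ with $X$. Let $X_\pm$ be $X$ rotated through the angles $\pm C'\delta$, with $C'$ large. Then $X_+$ points strictly to the left of every path and $X_-$ strictly to the right.

We measure flux with the form $\int_0^1(\Phi_X^t)^*\omega\,dt$. Its Lie derivative along $X$ is $(\Phi_X^1)^*\omega-\omega$. Hence both $X_\pm$ have divergence at most $-ck\nu$.

The flux of $X$ through a closed curve is the area that the curve sweeps in unit time. If $\mathcal K$ is an annulus, (D2) therefore bounds by $C\delta$ the flux of $X_\pm$ through a fixed circle just beyond its low-energy boundary. In both cases the divergence theorem gives:

(∗) The flux of $X_\pm$ out of any simple closed curve in $\mathcal K$ is negative. For a curve going round the annulus, "out" means towards higher energy.

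In a collar of $\partial\mathcal K$, paths follow closed orbits of $X_0$ up to $o(1)$ per turn. Suppose that a turn ended on a transversal segment at or outside its starting point. The turn and the piece of segment between its ends would then form a closed curve across which $X_+$ or $X_-$ points outwards. This contradicts (∗).

So collars are crossed only towards lower energy. A solution cannot bypass a collar, since $G$ is a homeomorphism that changes the energy slowly on a much wider region. Hence the $G$-orbit of the marked point $z$ stays in $\mathcal K$, and $z$ is recurrent for $G$.

If $z$ is not fixed, some $G^n(z)$ lies within $\delta|X(z)|$ of $z$. We bend the last arc so that it ends at $z$, which keeps its angle with $X$ of order $\delta$. The resulting closed path contains a simple loop. One of $X_\pm$ points out of this loop everywhere, contrary to (∗). ∎

By Neishtadt's theorem, a slow chart thus gives a contradiction in either of two cases:

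$$\nu\le B^{0.6},\qquad\text{or}\qquad \nu\le CB^\theta\ \text{ and }\ k\ge B^N\ \text{ for fixed }\theta,N>0. \tag{9}$$

We write $O(B^\infty)$ for a quantity smaller than every power of $B$. The next lemma uses periodic approximation in the manner of Lochak [16].

**Lemma 2.** *Let $k=O(B^\infty)$, and consider a slow chart with $B^{0.6}\le\nu\le CB^\theta$ in which $G$ differs from its undamped version by $O(B^\infty)$. Suppose that $z_\infty$ lies on a closed orbit of $X_0$ whose period has nonzero derivative with respect to the energy. Then there is a slow chart with $\nu=B^2$.*

*Proof.* The undamped map is exact symplectic. So $G$ is $O(B^\infty)$-close to the time-one map of a Hamiltonian field $\nu(X_0+o(1))$. Use the angle $\varphi$ and the rescaled frequency $I$ of this field as coordinates. On a fixed complex domain,

$$G(\varphi,I)=(\varphi+\nu I,\ I)+O(B^\infty).$$

By Dirichlet's theorem there are integers $p$ and $q\le B^{-4}$ with $|q\nu I-2\pi p|\le2\pi B^4$ at the marked point. Take $\hat I=(q\nu I-2\pi p)/B^2$ as the second coordinate. Iteration magnifies the error only by a power of $B^{-1}$. Hence $G^q=\mathrm{id}+B^2((\hat I,0)+o(1))$ for bounded $\hat I$. ∎

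The third lemma identifies the constant in Neishtadt's theorem. Estimates of this kind are due to Treschev [17] for flows; we give a direct proof for maps.

**Lemma 3.** *Let Eq. (8) hold on every compact subset of $(\mathbb C/2\pi\mathbb Z)\times\mathbb C$, with the pendulum field $X_0(\psi,I)=(I,\sin\psi)$. Let $\rho<\pi/2$. Then there are an annulus $\mathcal K$, bounded by rotation orbits and containing the separatrices, and a field $X=\nu(X_0+o(1))$ such that $|G-\Phi_X^1|\le e^{-2\pi\rho/\nu}$ on a fixed complex neighbourhood of $\mathcal K$.*

*Proof.* Fix $\rho_1\in(\rho,\pi/2)$. Real pendulum solutions on or inside the separatrices are holomorphic for $|\operatorname{Im}t|<\pi/2$, because the elliptic integral $K'$ is at least $\pi/2$. By compactness we can choose $\mathcal K$ so that the sets

$$\mathcal K_s=\{\Phi^{ir}_{X_0}(z):z\in\mathcal K,\ |r|\le s\}$$

are defined for $s\le\rho_1$. Neishtadt's theorem gives a field with error at most $e^{-c/\nu}$ near $\mathcal K_{\rho_1}$. Fix $a=\rho_1/n\le c/2\pi$, with $n$ an integer.

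Suppose that $X$ has error $\delta\le e^{-c/\nu}$ near $\mathcal K_s$. Put $e=(D\Phi_X^1)^{-1}(G-\Phi_X^1)$. Near $\mathcal K_{s-a}$ define the real field

$$Y=\int_{-a/\nu}^{a/\nu}\big(\Phi_X^{-1/2+ir}\big)^*e\ \frac{\pi\,dr}{2\cosh^2\pi r}=O(\delta).$$

Let $H(t)$ be a primitive of $(\Phi_X^t)^*e$. Integrating $\pi^2H(t)/\sin^2\pi t$ round the rectangle $|\operatorname{Re}t|\le\frac12$, $|\operatorname{Im}t|\le a/\nu$ gives

$$\int_0^1(\Phi_X^t)^*Y\,dt=e+O(\delta\nu^{-1}e^{-2\pi a/\nu}).$$

Variation of constants gives

$$\Phi^1_{X+Y}=\Phi_X^1+D\Phi_X^1\int_0^1(\Phi_X^t)^*Y\,dt+O(\delta^2).$$

So $X+Y$ has error $O(\delta\nu^{-1}e^{-2\pi a/\nu})$ near $\mathcal K_{s-a}$. Repeating this $n$ times proves the lemma. ∎

**Proof of (i).** Fix a small $\theta\in(0,0.1)$. We may assume that either $k\ge B^N$ for a fixed $N$, or $k=O(B^\infty)$. Let $A=(v^4+\dot v^2)^{1/4}$ at the marked point of $P$. If $A>B^\theta$, the marked solution has a maximum with $\Delta\le CB^{-\theta}$. This leaves three cases.

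*Small amplitude, $A\le B^\theta$.* Put $\nu=\max(A,B^{0.6})$ and use the coordinates $(v/\nu,\dot v/\nu^2)$. Since $x_p/\nu$ and $k/\nu$ tend to zero, $P$ has a slow chart on a disc, and $X_0$ is the free quartic oscillator. Either (9) holds, or Lemma 2 produces a chart for which it holds.

*Large amplitude, $\Delta\le B^\theta$.* Let $\nu$ be the marked value of $\Delta$, and put $I=\Delta/\nu$. By Eq. (6), $F^2$ has a slow chart on $\frac12\le I\le2$ with $X_0=(2I,0)$. We conclude in the same way.

*Intermediate amplitude, $B^\theta\le\Delta\le CB^{-\theta}$.* Choose a resonance $\Delta_r$ with $q\le B^{-0.1}$ such that $J=\Delta-\Delta_r$ satisfies $q|J|\le2\pi B^{0.1}$ at the marked point. For small $\theta$, the remainder in Eq. (6) and its derivatives are $O(B^{0.99})$. Thus $F^q$ satisfies

$$\psi_q=\psi+qJ+O(B^{0.99}q^2),\qquad J_q=J+O(B^{0.99}q).$$

If $k\ge B^N$, take $\nu=B^{0.1}$ and $I=qJ/\nu$. This is a slow chart with $X_0=(I,0)$, and (9) holds.

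If $k=O(B^\infty)$, put $\epsilon_r=\epsilon_m$ when $\Delta_r=m\pi$ with $m$ odd, and $\epsilon_r=0$ otherwise. By Section 2,

$$J_q=J+\epsilon_r^2\sin\psi+O(B^{0.99}q^2|J|+B^{1.98}q^3).$$

Let $\nu=\max(q|J|,\epsilon_r,B^{0.6})$ at the marked point, and again put $I=qJ/\nu$. The errors in $(\psi,I)$ are $O(B^{0.79})=o(\nu)$ on every complex compact set. We obtain a slow chart with $X_0=(I,\lambda^2\sin\psi)$, where $\lambda=\lim\epsilon_r/\nu$.

If $\nu=B^{0.6}$, then (9) holds. If $z_\infty$ lies on a rotation orbit, Lemma 2 applies. Otherwise $\lambda>0$ and $z_\infty$ lies on or inside the separatrices. We then rescale to $\nu=\epsilon_m$. Lemma 3 and Eq. (7) give

$$\delta\le\exp\big[-(2\rho/\pi)\,c_m/\sqrt B\big].$$

Since $c_m\ge c_3$, this is $o(k\nu)$ for $\rho$ near $\pi/2$, and Lemma 1 applies.

Every case is contradictory, so all recurrent points are periodic. Every ergodic measure then lies on a periodic orbit, and the entropy is zero by the variational principle. ∎

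### 3.2. The chaotic side

Put $\epsilon=\epsilon_3$, $J=\Delta-3\pi$ and $\sigma_\pm=Be^{\pm i\psi}$. The forcing equals $-\frac12(\sigma_+e^{i(t-\psi)}+\sigma_-e^{-i(t-\psi)})$. Hence $F$ has the form

$$\psi_1=\psi+J+f_1,\qquad J_1=J+\epsilon^2\sin\psi+f_2, \tag{10}$$

where $f_1,f_2$ are holomorphic in $(J,\sigma_+,\sigma_-,k)$ near zero and

$$f_1=O(|\sigma|+|k|),\qquad f_2=O(|k|+|J||\sigma|+|\sigma|^2).$$

For complex $|k|\le\epsilon^3$ there is a saddle $(\psi_*,J_*)=(O(\epsilon),O(\epsilon^2))$, whose unstable direction has slope $\epsilon(1+O(\epsilon))$. It represents a solution with $x(t+3\pi)=-x(t)$.

The pendulum separatrix is

$$\Psi(\tau)=4\arctan e^{\epsilon\tau},\qquad V=\Psi'=2\epsilon/\cosh\epsilon\tau .$$

It is singular at $\pm i\ell$, where $\ell=\pi/2\epsilon$. For a large constant $R$ put

$$\mathcal D=\{\operatorname{Re}\tau+|\operatorname{Im}\tau|<\ell-R\},\qquad d(\tau)=\min(|\tau-i\ell|,|\tau+i\ell|,1/\epsilon).$$

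We use the local coordinates $\psi=\psi_*+\Psi(\tau)$ and $J=J_*+V(\tau)(1+u)$. On $\mathcal D$ we have

$$|V|\asymp \frac{e^{\epsilon\operatorname{Re}\tau}}{d},\qquad V^{(n)}=O(V/d^n),\qquad \sigma_\pm=O(d^{-2}),\qquad \sigma_\pm-Be^{\pm i\psi_*}=O(V/d).$$

Subtracting the fixed-point equations from Eq. (10) gives, for $|u|\le0.1$,

$$\psi_1-\psi=V(1+u+O(1/d)),\qquad J_1-J=V'+O(V/d^2).$$

Expanding $\Psi$ and $V$ about $\tau$, we obtain

$$\tau_1=\tau+1+u+O(1/d),\qquad V(\tau_1)^2u_1=V(\tau)^2\big(u+O(u^2/d+1/d^2)\big). \tag{11}$$

**Lemma 4.** *There are constants $M,R$ such that the unstable manifold contains a curve $u=u_k(\tau)$, $\tau\in\mathcal D$. It is holomorphic in $(\tau,k)$ and satisfies $|u_k|\le M/d$.*

*Proof.* For $\operatorname{Re}\tau$ sufficiently negative, this describes the local unstable manifold. Suppose that it holds for $\operatorname{Re}\tau<\tau_0$, and take $R\gg M^2$.

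Let $\tau'\in\mathcal D$ have real part less than $\tau_0+\frac12$. By Eq. (11) and Rouché's theorem, $\tau'$ has a unique preimage in the disc $|\tau-\tau'+1|<\frac14$, where the curve is already known. This extends the curve holomorphically.

The backward orbit $\tau_{-n}$ of $\tau'$ moves in steps $-1+O(M/R)$. Therefore $d(\tau_{-n})\ge c\min(d(\tau')+n,1/\epsilon)$. Summing Eq. (11) along this orbit gives

$$|V^2u|(\tau')\le C\sum_{n\ge1}\frac{|V(\tau_{-n})|^2}{d(\tau_{-n})^2}\le C\,\frac{|V(\tau')|^2}{d(\tau')}.$$

The constant does not depend on $M$. Taking $M$ larger than it closes the induction. ∎

Write the real part of this curve as $J=\Gamma_k(\psi)$. Time reversal changes $k$ to $-k$, so the stable manifold of the next copy of the saddle is $J=\Gamma_{-k}(2\pi-\psi)$. We apply the Schwarz lemma in $k$. For real $|\tau|\le1/\epsilon$ and $\psi=\Psi(\tau)$, the distance between the two manifolds is

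$$V(\tau)S(\tau)+O(k/\epsilon^2),\qquad S(\tau)=u_0(\tau)-u_0(-\tau). \tag{12}$$

**Lemma 5.** *For every $\beta>2\pi$ and all small $\epsilon$, $\ \max_{-1/\epsilon\le\tau\le1/\epsilon}|S(\tau)|>e^{-\beta\ell}$.*

**Proof of (ii).** We have $2\pi\ell=c_3/\sqrt B$, and $S$ is odd. Under the hypothesis of (ii), Lemma 5 with $\beta$ near $2\pi$ shows that the distance (12) takes both signs. So the manifolds cross topologically.

Such a crossing produces a compact invariant set of positive entropy near the homoclinic orbit [18]. Positive entropy passes from $F$ to the flow and to $P$. For a smooth surface diffeomorphism it implies a hyperbolic horseshoe [19]. ∎

**Proof of Lemma 5.** Suppose that the bound fails along a sequence $\epsilon\to0$. Following Lazutkin's approach (see [9]), we move to the singularity and put $w=\tau+i\ell$.

*Step 1: propagation of smallness.* Let $T$ be the map induced by $F$ on the unstable curve. Consider the trapezoid $4R\le\operatorname{Im}w\le\ell$, $|\operatorname{Re}w|\le\frac12\operatorname{Im}w$, on which $d\asymp|w|$. Cauchy estimates give

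$$\partial_uu_1=1+O(1/w),\qquad \partial_u\tau_1=O(1),\qquad u_0'(\pm\tau)=O(1/w^2).$$

Both curves are invariant, so $S\circ T=S\,(1+O(1/w))$.

Now consider the subharmonic function $\log|S|+\beta\operatorname{Im}w-K\log|w|$. It is bounded above on the long base by assumption, and near the short base by Lemma 4.

Any other point of a lateral side is moved into the trapezoid by $T$ or $T^{-1}$. The long base is not crossed, since $T$ is real there. This move lowers $\log|w|$ by at least $c/|w|$ and changes the other two terms by $O(1/w)$. So for large $K$ the maximum is not attained at such a point. Consequently

$$|S|\le C|w|^Ke^{-\beta\operatorname{Im}w}. \tag{13}$$

*Step 2: the limit $\epsilon\to0$.* We have $V\to2i/w$, $\sigma_-\to0$ and $\sigma_+\to\kappa/w^2$, where $\kappa=4B/\epsilon^2$ is a constant. By Montel's theorem we may assume that $u_0$ converges on $\operatorname{Im}w-\operatorname{Re}w>R$ to a function $u^u(w)=O(1/w)$.

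After a shift of time, the limit is an invariant curve

$$\psi=2i\log(w/i)-i\log\kappa,\qquad J=\frac{2i}{w}\,(1+u^u(w))$$

for the return map of the equation

$$\ddot x+x^3=\tfrac12e^{it}. \tag{14}$$

This equation has the symmetry $x(t)\mapsto\overline{x(-\bar t)}$. The stable curve tends to the mirror image $u^s(w)=\overline{u^u(-\bar w)}$, and $u^u-u^s$ obeys (13).

*Step 3: parametrisation.* On a sector $\pi/3<\arg(w-iR_1)<7\pi/6$ we have $T(w)=w+1+O(1/w)$ and $T'=1+O(1/w^2)$. Define $\zeta^u$ by

$$(\zeta^u)'(w)=\prod_{n\ge1}T'(T^{-n}w)^{-1}.$$

Then $\zeta^u\circ T=\zeta^u+1$ and $\zeta^u=w+O(\log|w|)$. The function $\zeta^s(w)=-\overline{\zeta^u(-\bar w)}$ plays the same role on the stable curve.

Put $h=\zeta^s\circ(\zeta^u)^{-1}-\mathrm{id}$. In the sector $|\operatorname{Re}z|\le\frac14\operatorname{Im}z$, (13) gives

$$h(z+1)-h(z)=O(e^{-\beta'\operatorname{Im}z})\qquad\text{for some }\beta'>2\pi .$$

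Integrate $\pi^2h(t)/\sin^2\pi(t-z)$ round a vertical half-strip of width one centred at $z$. This gives $h'=O(e^{-2\pi\operatorname{Im}z})$ for $|\operatorname{Re}z|\le1$. Hence $h=h_0+O(e^{-2\pi\operatorname{Im}z})$ in the whole sector. The constant $h_0$ is real, because $\zeta^s-\zeta^u$ is real on the imaginary axis. Adding $h_0/2$ to $\zeta^u$ makes it zero.

*Step 4: passage to singularities.* As shown in Appendix A, the solution of Eq. (14) with data $(\psi,J)$ has a singularity at $\psi+3\pi i/2+O(|J|+|\sigma_+|)$. The correction is holomorphic in $(J,\sigma_+)$.

Let $\vartheta^u(z)$ be this singularity for the point of the unstable curve with $\zeta^u=z$. Put $\vartheta^s(z)=-\overline{\vartheta^u(-\bar z)}$. The preceding steps give three properties.

* **(a)** On a sector $2\pi/5<\arg(z-iR_2)<11\pi/10$,
$$\vartheta^u=2i\log(z/i)-i\log(\kappa e^{-3\pi/2})+O(|z|^{-1}\log|z|).$$
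* **(b)** The points $3\pi n+\vartheta^u(z+n)$, $n=-1,0,1$, are consecutive singularities of one solution of Eq. (14). The same holds for $\vartheta^s$.
* **(c)** $\vartheta^u-\vartheta^s=O(|z|^{-1}e^{-2\pi\operatorname{Im}z})$ for $|\operatorname{Re}z|\le\frac14\operatorname{Im}z$.

Appendix A shows that these properties are incompatible. ∎

## 4. Summary and Conclusions

We have replaced the formal criterion of [3] by the threshold (4), proved in both directions. For weak forcing the critical damping is exponentially small. Equivalently, the critical amplitude decreases only as the inverse square of the logarithm of the damping.

The value $c_3$ entered Section 3.1 only in its last case, which gave $c_m$ for the 1:$m$ resonance. The same proof therefore shows that, for $k\ge\exp[-(c_5-\eta)/\sqrt B]$, non-periodic recurrence is confined to the 1:3 resonance. The main resonance is still regular when chaos first appears.

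The result is asymptotic. It gives neither $B_0$ nor the prefactor of the exponential, and it does not cover the simulations of [3] at $B=7.5$ and $B\approx10.8$. As in the Melnikov theory, chaos here means a horseshoe, which need not be attracting.

## Appendix A

We derive an exact difference equation for the singularities and examine the sign of its Borel transform. Sign arguments of this type were used for explicit maps in [8,10] and recently for a forced pendulum in [20]. Our equation is not explicit, so the positive term must be shown to dominate a remainder.

**The singularities.** Put $x=-i\sqrt2\,W$. Then Eq. (14) becomes

$$\ddot W=2W^3+b,\qquad b=\frac{ie^{it}}{2\sqrt2}.$$

The quantity $\mathcal E=W^4-\dot W^2+2bW$ satisfies $\dot{\mathcal E}=2ibW$.

The free solution with $\Delta=3\pi$ has a pole $3\pi i/2$ above its maximum, where $W$ has residue $1$. Near this pole we take $\phi=1/W$ as the independent variable:

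$$\frac{dt}{d\phi}=(1+2b\phi^3-\mathcal E\phi^4)^{-1/2},\qquad\frac{d\mathcal E}{d\phi}=\frac{2ib}{\phi}\,\frac{dt}{d\phi}.$$

On a small sector $|\arg\phi|<2\pi$, iteration solves these equations down to $\phi=0$, with $\mathcal E=O(\log|\phi|)$. We obtain a point $t_*$, holomorphic in the data, at which

$$W=\frac1{t-t_*}+O(|t-t_*|^2),\qquad\mathcal E=2ib_0\log(t-t_*)+h_*+o(1),\qquad b_0=b(t_*). \tag{A.1}$$

This is the known logarithmic branching of Duffing's equation [21]. Our solutions are continued from below these points.

**From one singularity to the next.** Let the next singularity be $t_*+L$, and write $t=t_*+Lr$ with $0<r<1$. Let $y(r)>0$ solve

$$y'^2=1-\varpi^4y^4,\qquad y(0)=y(1)=0,$$

with a single maximum $1/\varpi$ at $r=\frac12$. Then

$$r(1-r)\le y\le\min(r,1-r),\qquad y^3<1/18. \tag{A.2}$$

For the lower bound, note that $(y-r(1-r))'$ is concave on $[0,\frac12]$ and vanishes at both ends.

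Write $LW=1/y+L^3Z$. By (A.1), $Z=O(y^2)$, and hence

$$Z=-\mathcal G(b+N),\qquad N=6L^3Z^2/y+2L^6Z^3. \tag{A.3}$$

Here $\mathcal G$ is the Green operator of $-d^2/dr^2+6/y^2$. Its kernel is positive, and direct differentiation gives

$$\mathcal G(4+6\varpi^4y^4)=y^2. \tag{A.4}$$

So for small $b$, Eq. (A.3) has a unique small solution, which is obtained by iteration from zero. Our $Z$ is this solution, because it depends holomorphically on the forcing and vanishes with it.

The function $Q=((1-r)/y)'$ solves the homogeneous equation. It is $O((1-r)^3)$ at $r=1$ and equals $(1/y)'+O(r^3)$ at $r=0$. Therefore, as $r\to0$,

$$\mathcal E=\frac{\varpi^4}{L^4}+\frac2L\Big(Q'Z-QZ'+\frac by\Big)+o(1),\qquad Q'Z-QZ'=\int_r^1Q\,(b+N).$$

Integrate $Qb$ by parts and write $(1-r)/y=1/r+\chi(r)$. The term $1/r$ gives an exponential integral. With Euler's constant $\gamma_E$ and $b_1=b(t_*+L)$, comparison with (A.1) yields

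$$h_*=\varpi^4/L^4+(\pi+2i\gamma_E)\,b_0+\varrho^+,$$

$$\varrho^+=\frac{2b_0}L+2b_1\int_0^\infty\frac{i\lambda e^{-\lambda}\,d\lambda}{L(L+i\lambda)}-2i\int_0^1\chi b\,dr+\frac2L\int_0^1QN\,dr. \tag{A.5}$$

The segment to the left of $t_*$, of length $L_-$, is treated by reflection. This replaces $i$ by $-i$ and $b_0$ by $-b_0$, and gives a remainder $\varrho^-$ of the same form. On that side $\log(t-t_*)=\log(t_*-t)-i\pi$, so

$$h_*+2\pi b_0=\varpi^4/L_-^4-(\pi-2i\gamma_E)\,b_0+\varrho^- .$$

Subtracting the two expressions, we find

$$\varpi^4/L^4-\varpi^4/L_-^4=-4\pi b_0-\varrho^++\varrho^- .$$

For $\vartheta=\vartheta^u$ or $\vartheta^s$, put $b_*=\varpi^4/(3^5\pi^6)$ and

$$j(z)=\vartheta(z+\tfrac12)-\vartheta(z-\tfrac12),\qquad U=\frac{3\pi}4\Big[1-\Big(1+\frac j{3\pi}\Big)^{-4}\Big],\qquad s=\frac{e^{i\vartheta}}{2\sqrt2\,b_*}.$$

By (b) we have $L=3\pi+j(z+\frac12)$ and $b_0=ib_*s$. The difference equation is therefore

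$$U(z+\tfrac12)-U(z-\tfrac12)=is+\frac{\varrho^+-\varrho^-}{4\pi b_*}. \tag{A.6}$$

**Gluing.** Define

$$\mathcal C(z)=\frac1{2\pi i}\int_{iR_3}^{i\infty}\frac{e^{-2\pi it}(\vartheta^u-\vartheta^s)(t)}{t-z}\,dt .$$

By (c), and by rotating the ray, $\mathcal C=O(|z|^{-1}\log|z|)$ and $\mathcal C'=O(|z|^{-2}\log|z|)$ on either side of the ray. From now on let $\vartheta=\vartheta^u-e^{2\pi iz}\mathcal C$ on the left, and $\vartheta=\vartheta^s-e^{2\pi iz}\mathcal C$ on the right.

By Plemelj's formula, $\vartheta$ is holomorphic in an upper half-plane. It satisfies $\vartheta(-\bar z)=-\overline{\vartheta(z)}$, and $\vartheta'$ belongs to the Hardy space $H^2$. Since $e^{2\pi iz}$ has period one, (a) and Eq. (7) give

$$j,\ U=\frac{2i}z+O\Big(\frac{\log|z|}{|z|^2}\Big),\qquad s=-\frac{2(1+e^{-3\pi})}{z^2}+O\Big(\frac{\log|z|}{|z|^3}\Big).$$

For the same reason, Eq. (A.6) holds up to a holomorphic error $O(e^{-2\pi\operatorname{Im}z}|z|^{-3/2})$.

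**The Borel transform.** Write $f(z)=\int_0^\infty\hat f(\xi)e^{i\xi z}d\xi$, and let $g=\widehat{\vartheta'}$. Products become convolutions. The transform of the error in Eq. (A.6) vanishes on $[0,2\pi]$, as one sees by moving the line of integration upwards.

The functions $\hat j,\hat U,\hat s$ are real and continuous on $[0,\infty)$. They satisfy $\hat U(0)=2$ and $\hat s\sim2(1+e^{-3\pi})\xi$ as $\xi\to0$. Moreover

$$\xi\hat s=g*\hat s,\qquad g=\frac{\xi/2}{\sin(\xi/2)}\,\hat j\quad(0<\xi<2\pi). \tag{A.7}$$

Let $\xi_0\in(0,2\pi]$ be the largest number such that

$$\hat s>0\quad\text{and}\quad2\sin(\xi/2)\,\hat U\ge\tfrac12\hat s\qquad\text{on }(0,\xi_0). \tag{A.8}$$

The Taylor series of $j$ in powers of $U$ has positive coefficients and begins with $U$. So $g\ge\hat j\ge\hat U>0$ on this interval. By (A.7), $\hat s(\xi_0)>0$. Since $\sin^2(\xi/2)\le\xi/2$, we also have $\hat s\le4g$.

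Put $\|f\|=\sup_{(0,\xi_0)}|\hat f|/\hat s$. Then (A.7) gives

$$\|jf\|\le2\pi\|f\|,\qquad\|f_1f_2\|\le8\pi\|f_1\|\,\|f_2\|.$$

The first bound also holds for real shifts of $j$. Expanding in powers of $j$, we obtain for real $\lambda$

$$\|Lf\|\le5\pi\|f\|,\qquad\|f/(L+i\lambda)\|\le\|f\|/\pi. \tag{A.9}$$

On the segment we have $b=ib_*e^{3\pi ir}s_r$, where

$$s_r=\frac{e^{i(1-r)\vartheta(z)+ir\vartheta(z+1)}}{2\sqrt2\,b_*},\qquad \xi\hat s_r=\big[(1-r+re^{i\xi})g\big]*\hat s_r .$$

The ratio $|\hat s_r|/\hat s$ tends to $1$ as $\xi\to0$. By comparison with (A.7), there can be no first point at which it reaches a given value greater than $1$. Hence $\|b\|\le b_*$ for every $r$.

**The remainder.** We claim that every iterate of (A.3) satisfies $\|Z\|\le\frac13b_*y^2$. Note that

$$8\pi(5\pi)^3b_*=\frac{1000\,\varpi^4}{243\,\pi^2}<20 .$$

If the claim holds for one iterate, then

$$\|N\|\le b_*\Big(\frac{6\cdot20}{9}\,y^3+\frac{2\cdot400}{27}\,y^6\Big)\le15\,b_*y^3 .$$

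Furthermore

$$1+15y^3\le1+(\varpi y)^3\le\tfrac54+\tfrac34(\varpi y)^4\le\tfrac13(4+6\varpi^4y^4).$$

By (A.4), the claim holds for the next iterate. The iterates converge with a uniform bound $O(y^2|z|^{-2})$, so their transforms converge and the claim holds for $Z$. Omitting one factor $L$ in the same estimate gives $\|N/L\|\le(3/\pi)\,b_*y^3$.

By (A.2), $\max(-1,1-1/r)\le\chi\le0$. Also $|Q|\le(1-r)/y^2+1/y$. Therefore

$$\int_0^1|\chi|\,dr\le\ln2,\qquad\int_0^1|Q|\,y^3dr\le\frac18+\frac1{12}=\frac5{24}.$$

Using (A.9) for the first two terms of (A.5), and arguing identically on the left segment, we get

$$\|\varrho^\pm\|\le b_*\Big(\frac2\pi+\frac2{\pi^2}+2\ln2+\frac5{4\pi}\Big)<2.7\,b_* .$$

The transform of Eq. (A.6) now gives

$$|2\sin(\xi/2)\,\hat U-\hat s|\le\frac{5.4}{4\pi}\,\hat s<0.43\,\hat s\qquad\text{on }(0,\xi_0].$$

If $\xi_0<2\pi$, then (A.8) extends beyond $\xi_0$, contrary to its definition. If $\xi_0=2\pi$, the sine vanishes and $\hat s(2\pi)<0.43\,\hat s(2\pi)$, although $\hat s(2\pi)>0$. Thus (a)–(c) are incompatible. This completes the proofs of Lemma 5 and the theorem. ∎
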